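\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\SL}{{\rm SL}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Sel}{{\rm Sel}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cX}{{\cal X}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\ub}{\overline{u}}
\newcommand{\ru}{{\boldsymbol \rho}}
\newcommand{\RL}{{\boldsymbol R}_L}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\sub}[2]{\medskip #1. {\em #2.}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\em Proof.} }
\newcommand{\done}{$\;\;\Box$\medskip}

\title{\bf On the modularity of ${\rm SL}_2$-representations of knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

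\begin{document}
\maketitle

\footnotetext[0]{Key words and phrases: Knot group, Universal deformation, Canonical component, Hyperbolic Dehn filling, Arithmetic topology}

{\small {\bf Abstract.} In arithmetic topology, the holonomies of hyperbolic Dehn fillings play the part of the Galois representations attached to modular forms. We prove the resulting analogues of Serre's modularity conjecture, of the theorem $R=\T$ and of Hida's control theorem, with auxiliary knots in the place of auxiliary primes. Let $\rb$ be any absolutely irreducible $\SL$-representation of any knot group over a finite field of odd characteristic. We enlarge the knot to a hyperbolic link for which the universal deformation ring of $\rb$ is a power series ring and is a completion of the ring of traces on the canonical component. We then show that $\rb$ is the reduction of the holonomies of infinitely many closed hyperbolic orbifolds obtained by Dehn filling this link, and that these holonomies are Zariski dense among the deformations of $\rb$.}

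\head{Introduction}

Arithmetic topology compares a link group with a Galois group with restricted ramification ([14]), and Mazur asked what becomes of $p$-adic families of Galois representations under this comparison ([13]). By an observation of Fujiwara, developed in [14] and [16], Thurston's deformation space of hyperbolic structures corresponds to a Hida family, and its Dehn filling points correspond to the classical modular forms in the family. Morishita, Takakura, Terashima and Ueki [15] constructed the universal deformation ring of an $\SL$-representation of a knot group. They determined it for Riley representations of 2-bridge knots and, with residue field $\C$, for the holonomy of a hyperbolic knot. They likened the second result to the identification of an ordinary deformation ring with a Hecke algebra. Further computations for 2-bridge knots are in [10] and [19].

The central theorems on the arithmetic side start from a representation over a finite field. They assert that it comes from a modular form ([9]), that its deformation ring is a Hecke algebra ([20], [23]), and that the points of arithmetic weight are classical ([7]). So one should ask whether an {\em arbitrary} irreducible representation of a knot group over a finite field, together with its deformations, comes from hyperbolic geometry. For the knot alone the answer is negative: the knot need not be hyperbolic, and even a hyperbolic 2-bridge knot may have irreducible characters outside the canonical component ([12]). We show that the answer is always affirmative after auxiliary knots are added.

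Let $K\subset S^3$ be a knot, $k$ a finite field with $q$ elements and odd characteristic $p$, and $\cO$ the Witt ring of $k$. Let
$$\rb:\Pi_K\longrightarrow \SL(k)$$
be absolutely irreducible. For a link $L\supset K$ we regard $\rb$ as a representation of $\Pi_L$, and we write $(\RL,\ru)$ for its universal deformation over $\cO$ ([15, Theorem 2.2.2]).

\st{Main Theorem.} {\em There is a hyperbolic link $L=K_0\cup K_1\cup\dots\cup K_r$, with $K_0=K$ and $K_1,\dots,K_r$ unknots, which has the following properties. Let $\mu_i,\lambda_i$ be a meridian and a longitude of $K_i$.}

\smallskip\noindent
(1) {\em $\RL$ is a power series ring over $\cO$ in $r+1$ variables, with coordinates given by the traces of $\mu_0,\lambda_1,\dots,\lambda_r$.}

\smallskip\noindent
(2) {\em All lifts of the holonomy of $S^3\setminus L$ lie on one component $\cX$ of the character variety. If $\T$ is the ring generated by the trace functions on $\cX$, then $\rb$ defines a maximal ideal $\mathfrak{m}$ of $\T\otimes\cO$, and}
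$$\RL\simeq(\T\otimes\cO)^{\wedge}_{\mathfrak{m}}.$$
(3) {\em For suitable slopes $s_0=\mu_0$ and $s_i=\mu_i\lambda_i^{\pm(q^2-1)}$, the ring $\RL$ is finite and free over the power series ring $\Lambda$ generated by the traces of the $s_i$. Above each sufficiently general arithmetic weight of $\Lambda$ (Subsection $5.3$), every point of $\RL$ is the holonomy of a closed hyperbolic orbifold obtained by Dehn filling $L$ along the $s_i$, viewed through an embedding $\overline{\Q}\hookrightarrow\overline{\Q}_p$. These points are Zariski dense.}

\smallskip\noindent
{\em In particular, $\rb$ is the reduction, at a prime above $p$, of the holonomies of infinitely many hyperbolic orbifold Dehn fillings of $L$.}

\medskip
No condition is imposed on the knot, on the image of $\rb$ or on the deformation ring of $K$ itself. A consequence over $\C$ is that each component of irreducible characters of a knot group lies in the canonical component of a larger link (Corollary 4.3.2).

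The auxiliary knots are curves on the pages of a braid presentation of $K$. Drilling such curves is a familiar construction (see [1], for example), and on representations it amounts to applying Goldman's twist flows ([5]). As in [6], we use that the flows of simple curves span the tangent space. We kill a Selmer group by the method of [18] and [20]. The main new step is a connectedness theorem for long compositions of twist flows, similar in spirit to Koll\'ar's work [11] on chains of rational curves. It shows that only one component of the character variety of $L$ has independent peripheral traces, so that the component through $\rb$ must be the canonical one. It also verifies the hypothesis of the cyclotomic Hilbert irreducibility theorem of Dvornicich and Zannier ([4], [24]), which lets us pass from a $p$-adic point to a hyperbolic structure by Galois conjugation.

The paper is arranged as follows. Section 1 introduces the twists, and Section 2 proves the connectedness theorem. In Section 3 we construct $L$ and prove (1). Assertions (2) and (3) are proved in Sections 4 and 5.

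\st{Notation.} We write $\Pi_L:=\pi_1(S^3\setminus L)$, and $\tau_g$ for the trace function of a group element $g$. A matrix in $\SL$ of a ring is {\em non-central} if it is different from $\pm1$ in every residue field. For a representation $u$ over a field, $\ad$ is the adjoint module $\mathfrak{sl}_2$, and $d\tau_g(\xi):=\tr(\xi(g)u(g))$ for $\xi\in H^1(\,\cdot\,,\ad)$. Character varieties are taken over $\C$.

\head{1. Twists of representations}

This section treats representations of a disk with holes. Subsection 1.1 defines the twists, Subsection 1.2 studies their derivatives, and Subsection 1.3 selects the curves that we may drill.

\sub{1.1}{Braids and twists} Present $K$ as the closure of a braid on $n$ strands with axis $A$. The exterior of $K\cup A$ is the mapping torus of a homeomorphism of $\Sigma$, the disk with $n$ holes. Take a base point on the outer boundary. Then $F:=\pi_1(\Sigma)$ is free on loops $g_1,\dots,g_n$ around the holes, and $g_\infty:=g_1\cdots g_n$ is the outer boundary. The braid gives an automorphism $\sigma$ of $F$ fixing $g_\infty$, and
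$$\Pi_{K\cup A}=\langle F,\mu_A\mid \mu_Af\mu_A^{-1}=\sigma(f)\rangle,\qquad \Pi_K=\langle F\mid f=\sigma(f)\rangle .$$
Let $\ub:F\to\SL(k)$ be induced by $\rb$. The $\ub(g_i)$ are non-central, since each $g_i$ normally generates $\Pi_K$. A Markov stabilization multiplies $\ub(g_\infty)$ by the image of a meridian. So we may and do assume that $n\geq3$ and that $\ub(g_\infty)$ is non-central.

Let $Z$ be the scheme over $\Z[1/2]$ of representations $u:F\to\SL$ for which $u(g_1),\dots,u(g_n)$ are non-central and have a common trace $x$. It is smooth of relative dimension $2n+1$, and $Z_\C$ is irreducible. Consider
$$Z\longrightarrow B:=\mathbb{A}^1\times\SL,\qquad u\longmapsto(x,u(g_\infty)),$$
and write $Z_b$ for the fiber over $b$. The image of the differential of the product map on a product of conjugacy classes is the orthogonal complement of $H^0(F,\ad)$. Hence $Z\to B$ is smooth, of relative dimension $2n-3$, at every non-abelian $u$.

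A {\em curve} is the isotopy class of a simple closed curve in $\Sigma$ surrounding at least two holes. The curve parallel to the outer boundary is denoted by $\partial$, and the others are called {\em interior}. A curve $\gamma$ splits $F$ as $F'*_{\langle\gamma\rangle}F''$, where $F'$ belongs to the inside and $F''\ni g_\infty$ to the outside.

For a scalar $y$, let $J_y$ be the group of elements of norm one in the quadratic algebra generated by $H$ with $H^2-yH+1=0$:
$$J_y=\{\alpha+\beta H\mid \alpha^2+\alpha\beta y+\beta^2=1\}.$$
This is a smooth group scheme over the $y$-line. Over $\C$ it is $\C^\times$ if $y\neq\pm2$, and $\{\pm1\}\times\C$ otherwise. If $h$ is non-central with trace $y$, then $H\mapsto h$ identifies $J_y$ with the centralizer of $h$.

For $u\in Z$ and $z=\alpha+\beta H\in J_{\tr u(\gamma)}$, the {\em twist} $z\cdot u$ along $\gamma$ is the representation which equals $u$ on $F''$ and the conjugate of $u$ by $\alpha+\beta u(\gamma)$ on $F'$. Twisting preserves $u(\gamma)$ and the image in $B$. Twists along disjoint curves commute and preserve each other's traces. The Dehn twist along $\gamma$ acts as $H^{\pm1}$.

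\sub{1.2}{Twist vectors} Let $v_\gamma(u)\in T_uZ_b$ be the derivative of the twist along $\gamma$ in the direction $H-H^{-1}$.

Let $u\in Z$ be an absolutely irreducible representation over a field, with $u(g_\infty)$ non-central. Let $H^1_{\rm par}\subset H^1(F,\ad)$ consist of the classes that vanish on each boundary circle of $\Sigma$. Equivalently, they are killed by $d\tau_{g_1},\dots,d\tau_{g_n},d\tau_{g_\infty}$. The map $T_uZ_b\to H^1_{\rm par}$ is surjective, and its kernel is spanned by $v_\partial$.

\st{Lemma 1.2.1.} (1) {\em For each non-zero $\xi\in H^1_{\rm par}$ there is an interior curve $\gamma$ with $d\tau_\gamma(\xi)\neq0$. Any such curve has $[v_\gamma]\neq0$ in $H^1_{\rm par}$.}\\
(2) {\em The vectors $v_\gamma(u)$, for all curves $\gamma$, span $T_uZ_b$.}

\pf Every trace function on $F$ is an integral polynomial in the traces of the products $g_{i_1}\cdots g_{i_j}$ with $i_1<\dots<i_j$ ([8]). These products are represented by simple closed curves. So if all $d\tau_\gamma(\xi)$ vanish, the first order deformation given by $\xi$ has constant traces, and $\xi=0$ by Carayol's theorem ([3, Theorem 1]).

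Poincar\'e duality gives a non-degenerate pairing on $H^1_{\rm par}$. The class $[v_\gamma]$ is dual to the cycle $\gamma\otimes(u(\gamma)-u(\gamma)^{-1})$, so that $\langle[v_\gamma],\xi\rangle=\pm2\,d\tau_\gamma(\xi)$ (cf.\ [5]). Both assertions follow. \done

\sub{1.3}{Active curves} A {\em multicurve} is a set of disjoint, distinct interior curves. We call it {\em active} if $\ub$ is non-central on each of its curves and non-abelian on each component of its complement. Let $\Gamma$ be the stabilizer of $\ub$ in the braid group. Since $k$ is finite, $\Gamma$ has finite index. It contains $\sigma$, and it permutes the active multicurves.

\st{Lemma 1.3.1.} (1) {\em An interior curve $\gamma$ is active if and only if $[v_\gamma(\ub)]\neq0$. The classes $[v_\gamma(\ub)]$ of the curves of an active multicurve are linearly independent.}\\
(2) {\em There is an active pants decomposition $P$ of $\Sigma$. It has $n-2$ curves.}\\
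(3) {\em Given finitely many interior curves, some active curve crosses all of them.}

\pf (1) The class $[v_\gamma]$ is the image of $\ub(\gamma)-\ub(\gamma)^{-1}\in H^0(\gamma,\ad)$ under the Mayer--Vietoris connecting map. This element is zero if $\ub(\gamma)$ is central, and spans $H^0(\gamma,\ad)$ otherwise. The group $H^0$ of a subsurface vanishes exactly when $\ub$ is non-abelian on it. The assertions follow from exactness.

(2) Commutation is an equivalence relation on the non-central elements of $\SL(k)$. Consider a sphere with $\nu\geq4$ holes and a non-abelian representation whose boundary values $a_1,\dots,a_\nu$ are non-central, with $a_1\cdots a_\nu=1$. No equivalence class contains $\nu-1$ of the $a_i$. After a cyclic permutation, $a_1$ and $a_2$ do not commute. If $a_3,\dots,a_\nu$ do not all commute, cut along $a_1a_2$. Otherwise neither $a_1$ nor $a_2$ commutes with them, and we cut along $a_2a_3$. In both cases the two pieces are non-abelian. The new boundary value is non-central, being a product of two non-commuting elements. Now use induction on $\nu$.

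(3) Apply a high power of a pseudo-Anosov element of $\Gamma$ to a curve of $P$. \done

By Lemmas 1.2.1 (2) and 1.3.1 (1), the tangent space at $\ub$ of the fiber of $Z\to B$ is spanned by $v_\partial$ and the vectors $v_\gamma$ of the active curves.

\head{2. A connectedness theorem}

In this section we work over $\C$. We show that the ways of joining two general representations by a suitable long sequence of twists form an irreducible variety. The proof, in Subsection 2.3, rests on a computation of a fundamental group in Subsection 2.1 and a codimension estimate in Subsection 2.2.

Fix a point $b\in B(\C)$ which is generic over $\Q$. For each curve $\gamma$ the function $\tau_\gamma$ is non-constant on $Z$, as diagonal representations show. Therefore
$$\text{$\tau_\gamma$ is not identically equal to an algebraic number on $Z_b$.}\leqno{(2.0.1)}$$

\sub{2.1}{Simple connectivity} We recall a lemma of Nori.

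\st{Theorem 2.1.1} ([17, Lemma 1.5]). {\em Let $f:V\to S$ be a dominant morphism of smooth connected complex varieties. Then $f$ is a topological fiber bundle over a dense Zariski open subset of $S$. If the general fiber $\Phi$ is connected and every fiber contains a point at which $f$ is smooth, then $\pi_1(\Phi)\to\pi_1(V)\to\pi_1(S)\to1$ is exact.}

\st{Proposition 2.1.2.} {\em All points of $Z_b$ are irreducible representations, and $Z_b$ is smooth, irreducible and simply connected.}

\pf Write $x=m+m^{-1}$, and let $C$ be the conjugacy class of trace $x$. It is homotopy equivalent to $S^2$. Put $E:=\{\pm(m^j+m^{-j})\mid j\in\Z\}$. For $\nu\geq2$ and $h\in\SL(\C)$ with $\tr h\notin E$, let $Z^\nu(h)$ be the variety of tuples $(a_1,\dots,a_\nu)\in C^\nu$ with product $h$. Such tuples are irreducible, so $Z^\nu(h)$ is smooth of pure dimension $2\nu-3$. Our $Z_b$ is of this form, with $\nu=n$.

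The matrices $\left(\begin{smallmatrix}m&1\\0&m^{-1}\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}m&0\\t&m^{-1}\end{smallmatrix}\right)$ never commute, and their product takes every trace as $t$ varies. So every non-central matrix is a product of two non-commuting elements of $C$. An irreducible pair is determined up to conjugacy by its traces. Hence $Z^2(h)\simeq\C^\times$ is a single orbit of the centralizer of $h$ modulo $\pm1$.

For $\nu\geq3$ consider the last coordinate $f:Z^\nu(h)\to C$. It is smooth wherever $a_1,\dots,a_{\nu-1}$ do not all commute, and the remaining points form a set of dimension at most $2$. Thus every component dominates $C$. Every fiber contains a smooth point, by the preceding paragraph, because $ha_\nu^{-1}$ is non-central. A very general fiber is $Z^{\nu-1}(ha_\nu^{-1})$ with $\tr(ha_\nu^{-1})\notin E$. By induction $Z^\nu(h)$ is irreducible, and by Theorem 2.1.1 its fundamental group is a quotient of that of a general fiber.

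It remains to treat $\nu=3$. Here $\pi_1$ is generated by the loop which conjugates $(a_1,a_2)$ by the centralizer of $a_1a_2$ modulo $\pm1$. Up to orientation, this loop is defined at every point of the connected open set $\tr(a_1a_2)\neq\pm2$, and it varies continuously. That set contains a point with $a_1=a_2$, since the affine function $\tr(a_1^{-2}h)=x\tr(a_1^{-1}h)-\tr h$ takes every value on the quadric $C$. At such a point the loop is constant. \done

\sub{2.2}{Words} A {\em word} is a finite sequence $w=(\gamma_1,\dots,\gamma_t)$ of curves. Let $W_w$ be the scheme of tuples $(u_0;z_1,\dots,z_t)$, where
$$u_0\in Z,\qquad z_j\in J_{\tr u_{j-1}(\gamma_j)},\qquad u_j:=z_j\cdot u_{j-1}\ \text{ (twist along $\gamma_j$)}.$$
It is defined over $\Z[1/2]$. The maps $\pi_-:=u_0$ and $\pi_+:=u_t$ to $Z$ are smooth and surjective.

We also need a variant. Given an odd integer $\ell\geq1$ and integers $\delta_1,\dots,\delta_t$, let $\Wt_w$ be obtained from $W_w$ by adjoining $y_j\in J_{\tr u_{j-1}(\gamma_j)}$ with
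$$y_j^{\ell}=z_jH^{\delta_j}.\leqno{(2.2.1)}$$
Over $\C$ the map $\Wt_w\to W_w$ is \'etale and surjective, and it is an isomorphism if $\ell=1$.

The variety $\Wt_w$ is built from $Z$ in $t$ smooth steps, and the fiber of the $j$-th step is $\C^\times$ wherever $\tr u_{j-1}(\gamma_j)\neq\pm2$. Looking at points with all $z_j=1$, and using (2.0.1), we see by induction that $\Wt_w$ and its part $\Wt_{w,b}$ over $b$ are irreducible. For the same reason the fibers $\pi_\pm^{-1}(u)\subset\Wt_w$ are irreducible if no letter of $w$ has trace $\pm2$ at $u$.

Let $G_w$ be the set of $u\in Z_b$ such that $\pi_+(\pi_-^{-1}(u))$ is dense in $Z_b$. This means that $\pi_+|_{\pi_-^{-1}(u)}$ is a submersion to $Z_b$ at some point, so $G_w$ is Zariski open. If $w$ is a subsequence of $w'$, then $G_w\subset G_{w'}$.

\st{Proposition 2.2.2.} {\em There is a word $w_0$, whose letters are active curves or $\partial$, such that $G:=G_{w_0}$ has complement of codimension at least $2$ in $Z_b$.}

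\pf Let $G$ be the union of the $G_w$ over all words in active curves and $\partial$. By the Noetherian property and concatenation, $G=G_{w_0}$ for one such word. The set $G$ is invariant under $\Gamma$.

By the end of Section 1, there are $2n-3$ such letters whose twist vectors are independent at $\ub$. The corresponding minor is a non-zero function on the integral scheme $Z$, so it does not vanish identically on $Z_b$. Hence $G\neq\emptyset$.

Suppose that $Z_b\setminus G$ has a component $D$ of codimension one. It is preserved by a subgroup of finite index of the braid group. Let $\gamma$ be any curve, active or not. We claim that $v_\gamma$ is tangent to $D$.

Suppose first that $\tau_\gamma$ is constant on $D$, with value $\zeta+\zeta^{-1}$ for a root of unity $\zeta$. By (2.0.1), $D$ is a component of a level set of $\tau_\gamma$, and the flow of $v_\gamma$ preserves each such component. In the remaining case, $u(\gamma)$ is semisimple of infinite order for a dense set of $u\in D$. Some power of the Dehn twist along $\gamma$ preserves $D$, and the orbit of such a $u$ under this power is Zariski dense in $J_{\tr u(\gamma)}\cdot u$. So $J_{\tr u(\gamma)}\cdot u\subset D$. This proves the claim.

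At a smooth point of $D$, the claim contradicts Lemma 1.2.1 (2). \done

\sub{2.3}{Connectedness} Let $\overline{w}_0$ be $w_0$ read backwards. We call a word {\em mixing} if it contains $\partial$ and contains $w_0w_0\overline{w}_0$ as a subsequence. Let $Y$ be the irreducible component of $Z\times_BZ$ which dominates $B$. It is unique by Proposition 2.1.2.

\st{Theorem 2.3.1.} {\em If $w$ is mixing, then for every choice of $\ell$ and the $\delta_j$, the map
$$\pi=(\pi_-,\pi_+):\Wt_w\longrightarrow Y$$
is dominant and its general fiber is irreducible.}

\pf Everything is defined over $\Q$ and $b$ is generic, so it is enough to treat $\pi:\Wt_{w,b}\to Z_b\times Z_b$. Dominance is clear from $G\neq\emptyset$. Write $w=w_1w_2w_3$, where $w_1,w_2$ contain $w_0$ and $w_3$ contains $\overline{w}_0$ as a subsequence. Let $\Omega\subset Z_b\times Z_b$ be a dense Zariski open set over which $\Wt_{w_2,b}$ is a fiber bundle, with fiber $\Phi$.

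For $(u,v)\in G\times G$, let $S(u,v)$ be the set of pairs $(\omega_1,\omega_3)\in\Wt_{w_1}\times\Wt_{w_3}$ such that
$$\pi_-(\omega_1)=u,\qquad \pi_+(\omega_3)=v,\qquad(\pi_+(\omega_1),\pi_-(\omega_3))\in\Omega .$$
It is non-empty by the definition of $G$. The part of $\pi^{-1}(u,v)$ lying above $S(u,v)$ is a fiber bundle over $S(u,v)$ with fiber $\Phi$.

Choose a dense Zariski open set $\Omega'\subset G\times G$ over which $\pi$ is a smooth fiber bundle, and such that for $(u,v)\in\Omega'$ the set $S(u,v)$ is irreducible and the part above it is dense in $\pi^{-1}(u,v)$. Then
$$\begin{array}{l}\text{for $(u,v)\in\Omega'$, every connected component of $\pi^{-1}(u,v)$}\\ \text{has a point above any given point of $S(u,v)$.}\end{array}\leqno{(2.3.2)}$$

Since $\Wt_{w,b}$ is irreducible, $\pi_1(\Omega')$ acts transitively on the connected components of a fiber. We show that it acts trivially. By Propositions 2.1.2 and 2.2.2, $G\times G$ is simply connected. So $\pi_1(\Omega')$ is normally generated by small loops around divisors of $G\times G$. It thus suffices to show that each $(u_0,v_0)\in G\times G$ has a neighborhood $\Delta$ such that all loops in $\Delta\cap\Omega'$ act trivially.

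Choose a point of $S(u_0,v_0)$. As $\pi_\pm$ are smooth, it extends to a holomorphic section $(u,v)\mapsto S(u,v)$ over a ball $\Delta$. The bundle with fiber $\Phi$ is trivial along this section, which gives a continuous map $\Delta\times\Phi\to\Wt_{w,b}$ over $\Delta$. By (2.3.2), its image meets every component of every fiber over $\Delta\cap\Omega'$. Therefore a loop in $\Delta\cap\Omega'$ has a closed lift starting in any prescribed component, and so it acts trivially.

The fibers over $\Omega'$ are thus connected and smooth, hence irreducible. \done

\head{3. The auxiliary link}

Subsection 3.1 attaches a link to a word. In Subsection 3.2 we choose the word and determine the deformation ring, and in Subsection 3.3 we prove that the link is hyperbolic.

\sub{3.1}{Links attached to words} Let $w$ be a word in which $\partial$ occurs $e\geq1$ times. Draw the interior letters of $w$, in order, on successive levels of the mapping torus. Together with $K_0:=K$ and $K_1:=A$ they form a link $L(w)=K_0\cup\dots\cup K_r$. The components $K_1,\dots,K_r$ are unknots. The longitude $\lambda_1$ is $g_\infty$, and for $i\geq2$ the longitude $\lambda_i$ is the corresponding letter. Put
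$$U(w):=\{\omega\in W_w\mid\pi_+(\omega)=\pi_-(\omega)\circ\sigma\}.$$

\st{Lemma 3.1.1.} {\em With suitable orientations of the meridians, there is a morphism $U(w)\to{\rm Hom}(\Pi_{L(w)},\SL)$ with the following properties. The representation attached to $\omega$ restricts to $\pi_-(\omega)$ on the bottom level. It sends the meridian of an interior letter to the parameter $z_j$ of that letter, and $\mu_1$ to the product of the parameters of the letters $\partial$. Over the open set where $\mu_0,\lambda_1,\dots,\lambda_r$ are non-central, the morphism is a torsor under $J_{\tr\lambda_1}^{\,e-1}$.}

\pf By van Kampen's theorem, the group of $\Sigma\times[0,1]$ with $\gamma$ drilled out is generated by the bottom and top copies of $F$ and a meridian $\mu$. The relations say that the two copies of $F''$ are equal and that the two copies of $F'$ are conjugate by $\mu$. In particular $\mu$ commutes with $\gamma$. Stacking these pieces and closing up by $\mu_1$ gives the lemma when $\partial$ occurs once, at the end of $w$. Here the $g_i$ automatically have equal traces, since $K$ is a knot. A twist along $\partial$ is a conjugation and commutes with all other twists, so the general case follows. \done

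\sub{3.2}{Killing the Selmer group} We group the interior letters into {\em layers}, each of which is a multicurve drawn on one level. In the infinite cyclic cover of the mapping torus the layers repeat, transformed by powers of $\sigma$, and form a bi-infinite sequence. We call $w$ {\em admissible} if the following conditions hold.

\smallskip\noindent
(A1) Every layer is active.\\
(A2) $w=w'w''$, where $w'$ and $w''$ are mixing, and $w''$ begins and ends with the layer $P$ of Lemma 1.3.1.\\
(A3) Some layer is a single curve which crosses every curve of $P$.\\
(A4) Between two occurrences of a curve in the bi-infinite sequence there is a layer which crosses it.

\smallskip
Admissible words exist. Start with $w_1Pw_1P$, where $w_1=w_0w_0\overline{w}_0\partial$ and each interior letter of $w_1$ is a layer. Between any two consecutive layers of the bi-infinite sequence insert, periodically, an active curve crossing all curves of both (Lemma 1.3.1 (3)). The curve following the last $P$ is placed at the beginning of the word.

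The curve in (A3) and $P$ together fill $\Sigma$: a closed curve which can be homotoped off each of them is trivial or boundary-parallel. Indeed, an essential arc cuts a pair of pants into annuli.

For $L=L(w)$ define
$$\Sel(L):=\{\xi\in H^1(\Pi_L,\ad\,\rb)\mid d\tau_{\mu_0}(\xi)=d\tau_{\lambda_1}(\xi)=\dots=d\tau_{\lambda_r}(\xi)=0\}.$$

\st{Proposition 3.2.1.} {\em There is an admissible word $w$ with $\Sel(L(w))=0$.}

\pf Let $w$ be admissible, $L=L(w)$, and $0\neq\xi\in\Sel(L)$. We shall insert one curve so as to lower the dimension of the Selmer group.

First, $\xi$ restricts non-trivially to some level between two layers. To see this, represent $\xi$ by a tangent vector to $U(w)$, in which we keep only one letter $\partial$. The restrictions to the levels on the two sides of a layer differ by $\sum t_\gamma[v_\gamma]$, where $t_\gamma$ is the derivative of the twist parameter of the curve $\gamma$ of the layer. If all restrictions vanish, then all $t_\gamma$ vanish by (A1) and Lemma 1.3.1 (1). After a conjugation $u_0$ is constant, and the equation of $U(w)$ gives $t_\partial v_\partial=0$. So $\xi=0$, a contradiction.

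The non-trivial restriction lies in $H^1_{\rm par}$. By Lemmas 1.2.1 and 1.3.1 there is an active curve $\gamma$ on that level with $d\tau_\gamma(\xi)\neq0$. Insert $\gamma$ as a new layer, identifying the top level with the bottom one if necessary. Conditions (A1)--(A3) persist. Suppose that (A4) fails. Then either $\gamma$ is crossed by no layer at all, which contradicts the filling property, or $\gamma$ is freely homotopic in $S^3\setminus L$ to some $\lambda_i^{\pm1}$, which contradicts $d\tau_\gamma(\xi)\neq0$. So the new word is admissible. Let $L'$ be its link.

On each boundary torus $T$ of $L'$, the image of $\rb$ is abelian and not central. Hence $H^1(T,\ad)$ has dimension $2$, and the cup product on it is alternating and non-degenerate. The condition imposed at $T$ in the definition of the Selmer group cuts out a line.

Let $\xi'\in\Sel(L')$. By Poincar\'e duality the sum over all $T$ of the cup products of $\xi'$ and $\xi$ is zero. On each old torus the two classes lie on the same line, so that term vanishes. Hence the term of the new torus $T_\gamma$ vanishes too, and $\xi'|_{T_\gamma}$ is a multiple of $\xi|_{T_\gamma}\neq0$. Since $d\tau_\gamma(\xi')=0$ and $d\tau_\gamma(\xi)\neq0$, we get $\xi'|_{T_\gamma}=0$. Thus $\xi'$ vanishes on the meridian of $\gamma$ and comes from $\Pi_L$. This shows that $\Sel(L')$ is contained in the proper subspace $\Sel(L)\cap{\rm Ker}\,d\tau_\gamma$. We conclude by induction. \done

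From now on we fix such a word $w=w'w''$ and put $L:=L(w)$.

\st{Theorem 3.2.2.} {\em Choose lifts $x_0,\dots,x_r\in\cO$ of the traces of $\rb(\mu_0)$, $\rb(\lambda_1),\dots,\rb(\lambda_r)$. Then the map $\cO[[X_0,\dots,X_r]]\to\RL$ given by
$$X_0\mapsto\tr\ru(\mu_0)-x_0,\qquad X_i\mapsto\tr\ru(\lambda_i)-x_i\quad(1\leq i\leq r)$$
is an isomorphism.}

\pf The relative tangent space of $\RL$ is $H^1(\Pi_L,\ad\,\rb)$, so the map is surjective by Proposition 3.2.1. It remains to show that $\dim\RL\geq r+2$.

Keep only one letter $\partial$ in $w$. By Lemma 3.1.1, the completion of $U(w)_\cO$ at $(\ub;1,\dots,1)$ represents the lifts of $\rb$. Its ring is therefore a power series ring in three variables over $\RL$. The scheme $W_w$ is smooth of relative dimension $2n+1+r$. The points $\pi_+(\omega)$ and $\pi_-(\omega)\circ\sigma$ have the same image in $B$, and $Z\to B$ is smooth of relative dimension $2n-3$ at $\ub$. So $U(w)$ is locally cut out by $2n-3$ equations. Hence $\dim\RL+3\geq1+(r+4)$. \done

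\sub{3.3}{Hyperbolicity}

\st{Proposition 3.3.1.} {\em The link $L$ is hyperbolic.}

\pf The complement of a layer in its level is a union of $\pi_1$-injective subsurfaces. Cutting the exterior $M$ of $L$ along all of these leaves copies of $\Sigma\times[0,1]$. So $M$ is irreducible, and $\Pi_L$ acts on a tree ${\cal T}$ with vertex stabilizers isomorphic to $F$. Each edge at a vertex points either up or down. Since $\Pi_L$ contains a non-abelian free group, Thurston's hyperbolization theorem ([22]) reduces us to showing that each subgroup $Q\simeq\Z^2$ is peripheral.

The group $Q$ fixes no vertex. So it preserves a line, and some $a\neq1$ in $Q$ fixes this line pointwise. We use three facts about the fixed subtree ${\cal T}^a$.

\smallskip\noindent
(i) At a vertex of ${\cal T}^a$, the element $a$ fixes at most two upward edges, and it fixes two only if it is conjugate in $F$ to a power of a curve of the layer above. The same holds for downward edges.\\
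(ii) If ${\cal T}^a$ contains an infinite monotone ray, then $a$ is boundary-parallel in $\Sigma$. This is the filling property of (A3).\\
(iii) Each boundary plane of the universal cover of $M$ determines a line in ${\cal T}$. This line is monotone for $K_0$ and $K_1$. For $K_i$ with $i\geq2$, it goes back and forth across the layer of $K_i$.

\smallskip
If the line preserved by $Q$ is monotone, then by (ii) $a$ preserves a boundary plane over $K_0$ or $K_1$, and by (i) ${\cal T}^a$ is the line of that plane. Otherwise the line turns at some vertex. Then, by (i), $a$ is conjugate to a power of some $\lambda_i$ with $i\geq2$, and it preserves a boundary plane over $K_i$. A path in ${\cal T}^a$ which leaves the line of this plane cannot turn, by (i) and (A4), and so it is finite by (ii).

In both cases ${\cal T}^a$ contains exactly one line, and $a$ preserves exactly one boundary plane with that line. So $a$ preserves exactly one boundary plane. As $Q$ commutes with $a$, it preserves this plane. \done

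\head{4. The isomorphism $R=\T$}

After recalling Thurston's theorem in Subsection 4.1, we characterize the canonical component of $L$ in Subsection 4.2. In Subsection 4.3 we compare it with the universal deformation ring.

\sub{4.1}{Hyperbolic Dehn filling} Let $s_i$ be a slope on the $i$-th boundary torus of $L$. For integers $N_0,\dots,N_r\geq2$, let $M(N_0,\dots,N_r)$ be the closed orbifold obtained by filling along each $s_i$ with a solid torus whose core has cone angle $2\pi/N_i$.

\st{Theorem 4.1.1} ([21], [2, Appendix B]). {\em Let $\chi$ be the character of a lift to $\SL(\C)$ of the holonomy of $S^3\setminus L$. The map $(\tau_{s_0},\dots,\tau_{s_r})$ sends a neighborhood of $\chi$ in the character variety biholomorphically onto a neighborhood of a point $(\pm2,\dots,\pm2)$. If all $N_i$ are large, then $M(N_0,\dots,N_r)$ is hyperbolic, and the point of this neighborhood with $\tau_{s_i}=\pm2\cos(\pi/N_i)$ is the character of a lift of its holonomy.}

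\sub{4.2}{The canonical component} Fix $\ell$ and the $\delta_j$ as in (2.2.1), and let $\widetilde{U}$ be the inverse image of $U(w)_\C$ in $\Wt_w$. Then
$$\widetilde{U}=\Wt_{w'}\times_Y\Wt_{w''},$$
where the first factor maps to $Y$ by $\pi$, and the second by $\omega\mapsto(\pi_+(\omega)\circ\sigma^{-1},\pi_-(\omega))$. By Theorem 2.3.1, both maps are smooth with irreducible fibers over a dense open set $Y^\circ\subset Y$. The map $x:Y\to\mathbb{A}^1$ also has irreducible general fiber, by Proposition 2.1.2. We obtain the following

\st{Lemma 4.2.1.} {\em The part $\widetilde{U}^\circ$ of $\widetilde{U}$ above $Y^\circ$ is irreducible, and so is the general fiber of $x:\widetilde{U}^\circ\to\mathbb{A}^1$.}

\medskip
For $\ell=1$ we write $U^\circ$ for $\widetilde{U}^\circ$. Let $\cX$ be the Zariski closure of the image of $U^\circ$ in the character variety of $\Pi_L$.

\st{Theorem 4.2.2.} {\em The variety $\cX$ is the only irreducible closed subvariety of the character variety on which $\tau_{\mu_0},\tau_{\lambda_1},\dots,\tau_{\lambda_r}$ are algebraically independent. It is an irreducible component of dimension $r+1$, and it contains the characters of all lifts of the holonomy. It is defined over $\Q$ and is stable under multiplication by ${\rm Hom}(\Pi_L,\pm1)$.}

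\pf Let $\cX'$ be an irreducible closed subvariety on which these functions are independent. Choose an irreducible, conjugation invariant variety of representations dominating $\cX'$. Its general member has none of these traces equal to $\pm2$. It is also irreducible on $F$, since otherwise $\tau_{\mu_0}$ and $\tau_{g_\infty}$ would be dependent. By Lemma 3.1.1, the inverse image $V$ in $U(w)$ of a dense open part of this variety is irreducible.

We claim that the projection $V\to W_{w'}$ is dominant. Let $w'$ have $t'$ interior letters and $e'$ letters $\partial$, so that $\dim W_{w'}=2n+1+t'+e'$. The following functions on $V$ factor through $\omega'\in W_{w'}$:

\smallskip\noindent
(a) the traces of $\mu_0$, of $\lambda_1$, and of the $t'$ interior letters of $w'$;\\
(b) the traces of the first layer $P$ of $w''$, which are computed from $\pi_+(\omega')$;\\
(c) the traces of the last layer $P$ of $w''$, which are computed from $\pi_-(\omega')\circ\sigma$.

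\smallskip\noindent
These are $2+t'+2(n-2)$ algebraically independent functions. They do not change when we conjugate $\omega'$ or alter its $e'$ parameters along $\partial$. These operations have orbits of dimension $3+e'$. They preserve the image of $V$, because a change along $\partial$ can be compensated in $w''$. So the image has dimension at least
$$2+t'+2(n-2)+3+e'=\dim W_{w'},$$
which proves the claim.

It follows that $V$ dominates $Y$, so $V$ lies in the closure of $U^\circ$, and $\cX'\subset\cX$.

By Proposition 3.3.1 and Theorem 4.1.1, this applies to the component through any lift of the holonomy. Since $\cX$ is irreducible, it equals each of these components, and it has dimension $r+1$. Any $\cX'$ as above has dimension at least $r+1$, so $\cX'=\cX$. The last assertions follow from this uniqueness. \done

\sub{4.3}{The deformation ring} Let $\T$ be the subring of $\C[\cX]$ generated by the $\tau_g$ for $g\in\Pi_L$. It is finitely generated, and $\T\otimes\Q$ is the coordinate ring of $\cX$ over $\Q$. The Dehn filling points are Zariski dense in $\cX$. So $\T$ is also the ring generated by the traces in the product of the trace fields of the hyperbolic Dehn fillings, just as Hida's Hecke algebra is generated by the Hecke operators acting in all weights.

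\st{Theorem 4.3.1.} {\em There is an injective ring homomorphism $\T\to\RL$ with $\tau_g\mapsto\tr\ru(g)$. If $\mathfrak{m}$ is the kernel of the induced map $\T\otimes\cO\to k$, then}
$$(\T\otimes\cO)^\wedge_{\mathfrak{m}}\simeq\RL .$$

\pf By Theorem 3.2.2, $\RL$ is a domain of characteristic zero with the cardinality of the continuum. Choose an embedding of abstract rings $\RL\hookrightarrow\C$. It turns $\ru$ into a complex representation, whose character $\chi$ has the values $\chi(\mu_0),\chi(\lambda_1),\dots,\chi(\lambda_r)$ algebraically independent over $\Q$. By Theorem 4.2.2, the Zariski closure of $\chi$ over $\overline{\Q}$ is $\cX$. Hence evaluation at $\chi$ is a well-defined injective homomorphism on $\T$. This is the required map.

It extends to a map $(\T\otimes\cO)^\wedge_{\mathfrak{m}}\to\RL$. Conversely, $g\mapsto\tau_g$ is a pseudo-$\SL$-representation with values in $(\T\otimes\cO)^\wedge_{\mathfrak{m}}$ which lifts $\tr\rb$. By [15, Theorems 1.2.1 and 2.2.2] it gives a map in the other direction. Both composites fix the traces, and the traces generate both rings topologically. \done

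\st{Corollary 4.3.2.} {\em Let ${\cal V}$ be an irreducible component of the character variety of a knot $K$ which contains an irreducible character. Then ${\cal V}$ is contained in the canonical component of some hyperbolic link $L\supset K$.}

\pf Take a representation $\rho$ whose character is generic in ${\cal V}$ over $\overline{\Q}$. It is defined over a finitely generated ring ${\cal A}\subset\C$ in which $2$ and some $\tr\rho([g,g'])-2$ are invertible. Let $\rb$ be its reduction at a maximal ideal of ${\cal A}$. It is absolutely irreducible, so it has a link $L$ as above. We obtain maps $\T\to\RL\to{\cal A}^\wedge$, whose composite sends $\tau_g$ to $\tr\rho(g)\in{\cal A}\subset{\cal A}^\wedge$. So the character of $\rho$ lies on $\cX$. As $\cX$ is defined over $\Q$, it contains ${\cal V}$. \done

\head{5. Dehn fillings and the control theorem}

In Subsection 5.1 we choose the slopes. In Subsection 5.2 we show that Hilbert irreducibility over cyclotomic fields applies to $\cX$, and in Subsection 5.3 we deduce the control theorem.

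\sub{5.1}{The weight algebra} Put $d:=q^2-1$, which is even and prime to $p$. Consider slopes
$$s_0:=\mu_0,\qquad s_i:=\mu_i\lambda_i^{d_i},\quad d_i\in\{d,-d\}\quad(1\leq i\leq r).$$
Then $\tr\rb(s_i)=2$ for $i\geq1$. We make $\RL$ an algebra over $\Lambda:=\cO[[T_0,\dots,T_r]]$ by $T_0\mapsto\tr\ru(s_0)-x_0$ and $T_i\mapsto\tr\ru(s_i)-2$ for $i\geq1$.

\st{Proposition 5.1.1.} {\em For a suitable choice of the signs of the $d_i$, the ring $\RL$ is finite and free over $\Lambda$.}

\pf Both rings are regular of dimension $r+2$, so it suffices to show that $\RL/(p,T_0,\dots,T_r)$ is Artinian. For this we may replace $k$ by its quadratic extension. We use the coordinates $X_i$ of Theorem 3.2.2, with $T_0=X_0$. Let $i\geq1$.

Suppose that $\rb(\lambda_i)$ has trace $\pm2$. Then $\rb(s_i)$ is a non-trivial unipotent matrix, so $\ru(s_i)=\alpha+\beta\ru(\lambda_i)$ with $\beta$ a unit. From
$$(\tr\ru(s_i))^2-4=\beta^2\big((\tr\ru(\lambda_i))^2-4\big)$$
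we see that $T_i$ is a unit multiple of $X_i$ modulo $p$.

Let $I$ be the set of the other indices $i\geq1$. For $i\in I$, let $l_i$ and $m_i\in\RL$ be the eigenvalues of $\ru(\lambda_i)$ and $\ru(\mu_i)$ on a common eigenline. We may use $l_i$ as a coordinate in place of $X_i$. Put $\eta_i:=m_il_i^{d_i}$. Then $\eta_i$ reduces to $1$, and $T_i=(\eta_i-1)^2/\eta_i$. At the closed point, the Jacobian of $(\eta_i)_{i\in I}$ with respect to $(l_i)_{i\in I}$ is a unit times
$$\det\left(\frac{l_j}{m_i}\frac{\partial m_i}{\partial l_j}+{\rm diag}(d_i)\right)_{i,j\in I}.$$
This has degree one in each $d_i$, and the coefficient of $\prod d_i$ is $1$. As $d\neq-d$ in $k$, it is non-zero for some choice of signs. Then the $X_i$ $(i\notin I)$ and the $\eta_i-1$ $(i\in I)$ are coordinates on $\RL/p$, and the quotient is Artinian. \done

We fix these signs. The underlying space of $M(N_0,\dots,N_r)$ is then $S^3$. Indeed, the fillings of $K_2,\dots,K_r$ only change the braid by powers of Dehn twists, and $s_1$ meets $\lambda_1$ once.

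\sub{5.2}{Irreducibility above torsion points} We use the following theorem, which refines the results of [4].

\st{Theorem 5.2.1} ([24, Theorem 2.1]). {\em Let $f:{\cal Y}\to\mathbb{G}_m^N$ be a dominant morphism of finite degree, defined over $\Q$. Assume that for every $m\geq1$ the pull-back of ${\cal Y}$ by the $m$-th power map is geometrically irreducible. Then there is a finite union ${\cal E}$ of proper torsion cosets with the following property. Every torsion point outside ${\cal E}$ lies in the image of $f$, and each point above it has degree $\deg f$ over $\Q^{\rm ab}$.}

\medskip
By Theorem 4.1.1, the map $\theta:=(\tau_{s_0},\dots,\tau_{s_r}):\cX\to\mathbb{A}^{r+1}$ is dominant and generically finite. Restrict it to the full inverse image of a dense open set, defined over $\Q$, over which it is finite \'etale and no coordinate is $\pm2$. Let $f:{\cal Y}\to\mathbb{G}_m^{r+1}$ be the pull-back of this restriction by $(\eta_i)\mapsto(\eta_i+\eta_i^{-1})$.

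\st{Proposition 5.2.2.} {\em The morphism $f$ satisfies the assumption of Theorem $5.2.1$.}

\pf By Theorem 4.1.1, the functions $\tau_{s_i}^2-4$ have simple zeros along distinct divisors through a lift of the holonomy. So they are independent modulo squares in $\C(\cX)$. Hence ${\cal Y}$ is irreducible, and
$${\cal K}:=\C({\cal Y})=\C(\cX)(\eta_0,\dots,\eta_r)$$
has degree $2^{r+1}$ over $\C(\cX)$. By Kummer theory it remains to show that, for each prime $\ell$, the $\eta_i$ are independent in ${\cal K}^\times/({\cal K}^\times)^\ell$.

Let $\ell=2$. The group ${\rm Hom}(\Pi_L,\pm1)$ acts on $\cX$ by Theorem 4.2.2, and it acts on ${\cal K}$ with $\varepsilon(\eta_i)=\varepsilon(s_i)\eta_i$. Since $d$ is even, $\varepsilon(s_i)=\varepsilon(\mu_i)$, and these signs can be chosen freely. Suppose that a product of a non-empty set of the $\eta_i$ is a square $\phi^2$. Choose $\varepsilon$ with $\varepsilon(\phi^2)=-\phi^2$. Then $\varepsilon(\phi)=\pm\sqrt{-1}\,\phi$, so $\varepsilon^2(\phi)=-\phi$. This contradicts $\varepsilon^2=1$.

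Let $\ell$ be odd. In (2.2.1), take $\delta_j=d_i$ for the letter belonging to $K_i$ $(i\geq2)$, and take the $\delta_j$ of the letters $\partial$ to have sum $d_1$. A point of $\widetilde{U}$ then gives a representation $\rho$ together with an $\ell$-th root of each $\rho(s_i)$ $(i\geq1)$ in the centralizer of $\rho(\lambda_i)$. For $i\geq2$ this root is $y_j$, and for $i=1$ it is the product of the $y_j$ of the letters $\partial$. Above a general point of $U^\circ$, every choice of roots occurs.

Let $\Psi$ be the polynomial with $\Psi(\eta+\eta^{-1})=\eta^\ell+\eta^{-\ell}$. For general $\rho$, the trace identifies the roots of $\rho(s_i)$ with the $\ell$ solutions of $\Psi(t_i)=\tr\rho(s_i)$. By Lemma 4.2.1, $\widetilde{U}^\circ$ is irreducible, and it remains so after the base change $\Psi(t_0)=x$. The resulting variety dominates every component of the cover of $\cX$ defined generically by
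$$\Psi(t_i)=\tau_{s_i}\qquad(0\leq i\leq r).$$
So this cover is irreducible, and its function field has degree $\ell^{r+1}$ over $\C(\cX)$. That field embeds in ${\cal K}(\eta_0^{1/\ell},\dots,\eta_r^{1/\ell})$ by $t_i\mapsto\eta_i^{1/\ell}+\eta_i^{-1/\ell}$. As $[{\cal K}:\C(\cX)]$ is prime to $\ell$, the latter field has degree $\ell^{r+1}$ over ${\cal K}$. \done

\sub{5.3}{The control theorem} Fix $\cO\subset\overline{\Q}_p$. Let $\overline{m}\in\overline{\mathbb{F}}_p^\times$ be an eigenvalue of $\rb(\mu_0)$. For a tuple ${\boldsymbol a}=(a_0,\dots,a_r)$ of positive integers, put
$$N_0:={\rm ord}(\overline{m}^2)\,p^{a_0},\qquad N_i:=p^{a_i}\ \ (i\geq1),\qquad\zeta_i:=\pm\exp(\pi\sqrt{-1}/N_i).$$
The signs are chosen so that $\zeta_0$ has order ${\rm ord}(\overline{m})p^{a_0}$ and $\zeta_i$ has order $p^{a_i}$ for $i\geq1$. Thus the sign is $-$, except for $\zeta_0$ when ${\rm ord}(\overline{m})$ is even.

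There are embeddings $\iota:\overline{\Q}\hookrightarrow\overline{\Q}_p$ under which $\zeta_0$ reduces to $\overline{m}$. Each of them defines a continuous $\cO$-algebra homomorphism
$$\kappa:\Lambda\longrightarrow\overline{\Q}_p,\qquad\tr\ru(s_i)\longmapsto\iota(\zeta_i+\zeta_i^{-1}),$$
which we call an {\em arithmetic weight of type} ${\boldsymbol a}$. We say that ${\boldsymbol a}$ is {\em $c$-separated} if $a_i\geq c$ and $|a_i-a_j|\geq c$ for all $i\neq j$.

\st{Theorem 5.3.1.} {\em There is a constant $c$ such that the following hold for every $c$-separated ${\boldsymbol a}$.}\\
(1) {\em The orbifold $M(N_0,\dots,N_r)$ is hyperbolic. Its holonomy has a lift $\rho_{\boldsymbol a}:\Pi_L\to\SL(\C)$ with algebraic traces and $\tr\rho_{\boldsymbol a}(s_i)=\zeta_i+\zeta_i^{-1}$.}\\
(2) {\em Every arithmetic weight of type ${\boldsymbol a}$ extends to a homomorphism $\varphi:\RL\to\overline{\Q}_p$. For every such extension there is an embedding $\iota':\overline{\Q}\hookrightarrow\overline{\Q}_p$ with}
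$$\varphi(\tr\ru(g))=\iota'(\tr\rho_{\boldsymbol a}(g))\qquad\text{\em for all }g\in\Pi_L.$$
{\em In particular, the $\iota'(\tr\rho_{\boldsymbol a}(g))$ are integral and reduce to $\tr\rb(g)$.}

\smallskip\noindent
{\em Moreover, as ${\boldsymbol a}$ varies, the points $\varphi$ are Zariski dense in ${\rm Spec}\,\RL$.}

\pf Let ${\cal E}$ be given by Theorem 5.2.1 and Proposition 5.2.2. It lies in finitely many subgroups $\prod\eta_i^{e_i}=1$ with $(e_i)\neq0$. Take $c$ larger than the $p$-adic valuations of all the non-zero exponents that occur. For one such subgroup, let $j$ be the index with $e_j\neq0$ and $a_j$ maximal. The $p$-primary part of $\zeta_j^{e_j}$ has order greater than $p^{a_j-c}\geq1$, while that of every other $\zeta_i^{e_i}$ has order at most $p^{a_j-c}$. Hence $(\zeta_i)\notin{\cal E}$. Therefore the fiber
$$\Theta:=\theta^{-1}\big((\zeta_i+\zeta_i^{-1})_i\big)\subset\cX$$
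is finite and is a single orbit of ${\rm Gal}(\overline{\Q}/\Q^{\rm ab})$.

If $c$ is large, Theorem 4.1.1 shows that $M(N_0,\dots,N_r)$ is hyperbolic and that the character of a lift of its holonomy lies on $\cX$. Multiplying by an element of ${\rm Hom}(\Pi_L,\pm1)$, we can prescribe the signs of the traces of the $s_i$ while staying on $\cX$. This gives $\rho_{\boldsymbol a}$ with character in $\Theta$, and proves (1).

Let $\kappa$ be the weight defined by $\iota$. It extends to $\RL$ by Proposition 5.1.1. Any extension $\varphi$ is a local homomorphism to the integers of $\overline{\Q}_p$, since $\RL$ is local and finite over $\Lambda$. By Theorem 4.3.1, the restriction of $\varphi$ to $\T$ is a $\overline{\Q}_p$-point of $\cX$, and it lies in $\iota(\Theta)$. So it is the image of the character of $\rho_{\boldsymbol a}$ under $\iota'=\iota\circ\psi$ for some $\psi\in{\rm Gal}(\overline{\Q}/\Q^{\rm ab})$. This proves (2).

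Finally let $0\neq h\in\RL$. Its norm to $\Lambda$ is non-zero. By the Weierstrass preparation theorem, a non-zero power series stays non-zero under all but finitely many specializations of one variable. So we can choose $a_0\geq c$ and $\iota$, then $a_1\geq a_0+c$, and so on, in such a way that the resulting weight does not kill the norm of $h$. Then $\varphi(h)\neq0$ for every $\varphi$ above this weight. \done

The Main Theorem is the combination of Theorem 3.2.2, Proposition 3.3.1, Theorems 4.2.2 and 4.3.1, Proposition 5.1.1 and Theorem 5.3.1.

\st{Remark 5.3.2.} The proof follows the arithmetic model closely. The knots $K_1,\dots,K_r$ are auxiliary primes, at which $\rb$ is unramified and its deformations are allowed to ramify. The algebra $\Lambda$ is the Iwasawa algebra of weights, and the cone angles $2\pi/p^{a_i}$ correspond to Nebentypus characters of $p$-power order.

What we have proved corresponds to the weak form of Serre's conjecture, in that we do not control the level: the number $r$ is not estimated. Also, the slopes on the auxiliary knots are not meridians, so the core which replaces $K$ in the filled orbifold is a knot obtained from $K$ by twisting. This cannot be avoided in Proposition 5.1.1. If $\RL$ were finite over the power series ring generated by the traces of all meridians, then its quotient ${\boldsymbol R}_K$ would be finite over $\cO[[T_0]]$, which fails when $\rb$ lies on a component of dimension at least two. We do not know whether $\rb$ is nevertheless always the reduction of the holonomy of a meridional orbifold filling of some link containing $K$.

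\bigskip
\begin{flushleft}
{\small
{\bf References}\\
{[1]} I. Agol, Small 3-manifolds of large genus, Geom. Dedicata {\bf 102} (2003), 53--64.\\
{[2]} M. Boileau, J. Porti, Geometrization of 3-orbifolds of cyclic type, Ast\'erisque {\bf 272} (2001).\\
{[3]} H. Carayol, Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet, Contemp. Math. {\bf 165} (1994), 213--237.\\
{[4]} R. Dvornicich, U. Zannier, Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets for polynomial maps), Duke Math. J. {\bf 139} (2007), 527--554.\\
{[5]} W. Goldman, Invariant functions on Lie groups and Hamiltonian flows of surface group representations, Invent. Math. {\bf 85} (1986), 263--302.\\
{[6]} W. Goldman, E. Xia, Ergodicity of mapping class group actions on ${\rm SU}(2)$-character varieties, Geometry, rigidity, and group actions, 591--608, Univ. Chicago Press, 2011.\\
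{[7]} H. Hida, Galois representations into ${\rm GL}_2(\Z_p[[X]])$ attached to ordinary cusp forms, Invent. Math. {\bf 85} (1986), 545--613.\\
{[8]} R. Horowitz, Characters of free groups represented in the two-dimensional special linear group, Comm. Pure Appl. Math. {\bf 25} (1972), 635--649.\\
{[9]} C. Khare, J.-P. Wintenberger, Serre's modularity conjecture I, II, Invent. Math. {\bf 178} (2009), 485--504, 505--586.\\
{[10]} T. Kitayama, M. Morishita, R. Tange, Y. Terashima, On certain $L$-functions for deformations of knot group representations, Trans. Amer. Math. Soc. {\bf 370} (2018), 3171--3195.\\
{[11]} J. Koll\'ar, Fundamental groups of rationally connected varieties, Michigan Math. J. {\bf 48} (2000), 359--368.\\
{[12]} M. Macasieb, K. Petersen, R. van Luijk, On character varieties of two-bridge knot groups, Proc. London Math. Soc. {\bf 103} (2011), 473--507.\\
{[13]} B. Mazur, The theme of $p$-adic variation, Mathematics: frontiers and perspectives, 433--459, Amer. Math. Soc., 2000.\\
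{[14]} M. Morishita, Knots and Primes, Universitext, Springer, 2012.\\
{[15]} M. Morishita, Y. Takakura, Y. Terashima, J. Ueki, On the universal deformations for $\SL$-representations of knot groups, Tohoku Math. J. {\bf 69} (2017), 67--84.\\
{[16]} M. Morishita, Y. Terashima, Arithmetic topology after Hida theory, Intelligence of low dimensional topology 2006, 213--222, World Sci. Publ., 2007.\\
{[17]} M. Nori, Zariski's conjecture and related problems, Ann. Sci. \'Ecole Norm. Sup. {\bf 16} (1983), 305--344.\\
{[18]} R. Ramakrishna, Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur, Ann. of Math. {\bf 156} (2002), 115--154.\\
{[19]} R. Tange, A. T. Tran, J. Ueki, Non-acyclic $\SL$-representations of twist knots, $-3$-Dehn surgeries, and $L$-functions, Int. Math. Res. Not. (2022), arXiv:2005.13246.\\
{[20]} R. Taylor, A. Wiles, Ring-theoretic properties of certain Hecke algebras, Ann. of Math. {\bf 141} (1995), 553--572.\\
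{[21]} W. Thurston, The geometry and topology of 3-manifolds, Lecture notes, Princeton, 1979.\\
{[22]} W. Thurston, Three-dimensional manifolds, Kleinian groups and hyperbolic geometry, Bull. Amer. Math. Soc. {\bf 6} (1982), 357--381.\\
{[23]} A. Wiles, Modular elliptic curves and Fermat's last theorem, Ann. of Math. {\bf 141} (1995), 443--551.\\
{[24]} U. Zannier, Hilbert irreducibility above algebraic groups, Duke Math. J. {\bf 153} (2010), 397--425.\\
}
\end{flushleft}

\end{document}
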